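# Nonsoluble length and two-generator subgroups: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detomi and Shumyatsky proved that if every two-generator subgroup of a finite group $G$ has nonsoluble length at most $k$, then so does $G$. Their proof rests on the Lucchini–Menegazzo theorem on generating groups with a unique minimal normal subgroup. We give a direct induction on $k$ that avoids this theorem. Its core is a short count of homomorphisms from a free group.

## 1. Introduction

Call a finite group *semisimple* if it is a direct product, possibly empty, of nonabelian simple groups. The *nonsoluble length* $\lambda(G)$ of a finite group $G$, introduced in [KS], is the least $k$ for which there is a series of normal subgroups

$$1=G_0\le G_1\le\dots\le G_{2k+1}=G \tag{1}$$

whose factors are alternately soluble and semisimple, starting with a soluble one. Trivial factors are allowed.

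**Theorem** (Detomi–Shumyatsky [DS, Theorem 1.1]). *Let $G$ be a finite group and $k\ge0$ an integer. If $\lambda(J)\le k$ for every two-generator subgroup $J$ of $G$, then $\lambda(G)\le k$.*

### Previous proofs

The case $k=0$ is due to Thompson [Th], and Flavell [Fl] gave an elementary proof of it. I know of two proofs of the general case.

* Detomi and Shumyatsky reduce to a group with a unique minimal normal subgroup $N$, using Thompson's theorem and the Schreier conjecture. They then quote the theorem of Lucchini and Menegazzo [LM] that such a group, if noncyclic, satisfies $d(G)=\max\{2,d(G/N)\}$, where $d$ is the minimal number of generators. The task of finding the two generators is thus passed to [LM], a nineteen-page paper that depends on the classification of finite simple groups.
* Fumagalli, Leinen and Puglisi [FLP, Theorem 5.3] find a two-generator subgroup of length exactly $\lambda(G)$. They deduce this from their structure theorem on "rarefied" subgroups, whose proof examines the subgroups of the simple groups family by family.

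### What is new

The contribution is the proof. By induction, the free group of rank two maps to $G$ and permutes $n$ simple factors of the socle as a transitive group of large length. The stabiliser of one factor $S$ is free of rank $n+1$, so there is much freedom to alter its action on $S$. At least $|S|^{n-1}$ alterations induce all inner automorphisms of $S$, and at most $2|S|^{n-2}$ of these fail to increase the length.

This count takes the place of the Lucchini–Menegazzo theorem. We never need to show that the two elements generate a prescribed subgroup. So no analysis of maximal subgroups, diagonal subgroups or minimal counterexamples is required. No result of [DS] or [FLP] is assumed in the proof.

### What is assumed

Besides textbook group theory, we use two standard consequences of the classification. Let $S$ be a nonabelian finite simple group.

**(A)** $S$ is generated by two elements [St, AG].

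**(B)** Every subgroup of $\operatorname{Out}(S)$ is soluble and is generated by three elements.

Both parts of (B) are read off the list of outer automorphism groups; see [GLS, Theorem 2.5.12] and [LMT, Table 2]. Indeed, either $\operatorname{Out}(S)$ has a subnormal series with at most three factors, all cyclic, or it is the direct product of a cyclic group with $D_8$ or $\operatorname{Sym}(4)$.

Fact (A) is only a convenience. Section 5 shows that the Thompson–Flavell theorem can be used in its place.

## 2. Elementary facts

Groups act on the right. We identify a nonabelian simple group $S$ with $\operatorname{Inn}(S)$. If $S\le X\le\operatorname{Aut}(S)$, then $C_X(S)=1$, so every nontrivial normal subgroup of $X$ contains $S$.

It is immediate from (1) that $\lambda(G/N)\le\lambda(G)$, with equality if $N$ is soluble. Likewise $\lambda(G)\le\lambda(G/N)+1$ if $N$ is semisimple.

**Lemma 1.** *Let $M$ and $N$ be normal subgroups of a finite group $H$.*

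(a) *If $\lambda(H/M)\le k$ and $\lambda(H/N)\le k$, then $\lambda(H/(M\cap N))\le k$.*

(b) *If $k\ge1$ and $\lambda(H)\le k$, then there is $B\trianglelefteq H$ such that $B\cap M$ is soluble and $\lambda(H/BM)\le k-1$.*

*Proof.* (a) Pull back series of the form (1) for $H/M$ and $H/N$ to $H$, and intersect them term by term. Each new factor is a subdirect product of normal subgroups of the two corresponding old factors. Solubility and semisimplicity both pass to normal subgroups and to subdirect products.

(b) Take a series $(H_i)$ as in (1). Let $B/H_1$ be the product of those simple factors of $H_2/H_1$ that do not lie in $MH_1/H_1$. Then $B\trianglelefteq H$, $B\cap M\le H_1$ and $H_2\le BM$. ∎

**Lemma 2.**

(a) (Gaschütz [Ga]) *Let $S$ be a normal subgroup of a finite group $X$. All generating $r$-tuples of $X/S$ have the same number of lifts that generate $X$.*

(b) (See Jerrum [Je].) *A permutation group $P$ of degree $n$ with $t$ orbits can be generated by $n-t$ elements.*

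*Proof.* (a) Let $U\le X$ with $US=X$. A generating $r$-tuple of $X/S$ has $|U\cap S|^r$ lifts in $U$, and each generates some $V\le U$ with $VS=X$. By induction on $|U|$, the number of lifts that generate $U$ does not depend on the tuple.

(b) We use induction on $|P|$ and may assume $P\ne1$. Let $\omega$ be a point moved by $P$, and let $P_\omega$ have $t'$ orbits. Then $\omega^P\setminus\{\omega\}$ splits into at most $t'-t$ orbits of $P_\omega$. To $n-t'$ generators of $P_\omega$, add one element sending $\omega$ into each of these orbits. The resulting subgroup contains $P_\omega$ and is transitive on $\omega^P$, so it is $P$. ∎

## 3. The count

From now on, $F$ is the free group on $a,b$. By the Schreier index formula, a subgroup of index $n$ in $F$ is free of rank $n+1$.

**Lemma 3.** *Let $E$ be a subgroup of finite index in $F$, with normal core $R$. Let $R<D\trianglelefteq F$ with $D/R$ perfect. Let $S$ be a nonabelian finite simple group, let $\psi_0:E\to\operatorname{Aut}(S)$ be a homomorphism, and put $X=\psi_0(E)S$.*

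*Then there is an epimorphism $\psi:E\to X$, agreeing with $\psi_0$ modulo $S$, that is nontrivial on $R$ and does not extend to a homomorphism $ED\to X$.*

*Proof.* Put $n=|F:E|$ and $m=|ED:E|$. The nonsoluble group $D/R$ acts faithfully on the cosets of $E$, and all its orbits have size $m$. Since $\operatorname{Sym}(4)$ is soluble, $n\ge m\ge5$.

Call a homomorphism $E\to X$ *admissible* if it agrees with $\psi_0$ modulo $S$.

**(i) At least $|S|^{n-1}$ admissible maps are surjective.** Since $E$ is free of rank $n+1$, we are counting the generating lifts of a certain generating $(n+1)$-tuple of $X/S$. By (B) and Lemma 2(a), we may replace this tuple by one of the form $(y_1,y_2,y_3,1,\dots,1)$. Lift its last two entries to a generating pair of $S$, using (A), and lift the other $n-1$ entries arbitrarily. Every such lift generates $X$.

**(ii) At most $|S|^{n-2}$ admissible maps are trivial on $R$.** The group $E/R$ is a permutation group of degree $n$ with at least two orbits. By Lemma 2(b), it is generated by $n-2$ elements. The image of each must lie in a prescribed coset of $S$.

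**(iii) At most $|S|^{n-2}$ admissible maps extend to $ED$.** Since $D/R$ is perfect, $ED=ED^{(j)}$ for every term $D^{(j)}$ of the derived series of $D$. A homomorphism from $ED$ to the soluble group $X/S$ kills some $D^{(j)}$, so it is determined by its restriction to $E$. Hence all extensions $ED\to X$ of admissible maps agree modulo $S$. The group $ED$ has rank $n/m+1\le n-2$, so there are at most $|S|^{n-2}$ such extensions in total.

Since $|S|^{n-1}>2|S|^{n-2}$, the lemma follows. ∎

## 4. Proof of the theorem

We show by induction on $k$ that if $\lambda(G)>k$, then there is a homomorphism $\varphi:F\to G$ with $\lambda(\varphi(F))>k$.

Homomorphisms from $F$ to a quotient of $G$ lift to $G$, and lifting cannot decrease the length of the image. So we may factor out the soluble radical. The socle $N$ of $G$ is then nontrivial and semisimple, and $C_G(N)=1$. If $k=0$, map $F$ onto a simple factor of $N$, using (A). Assume from now on that $k\ge1$.

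**Step 1. Choose an action on one simple factor.** Let $K$ be the kernel of the conjugation action of $G$ on the set of simple factors of $N$. Then $K/N$ embeds in the product of their outer automorphism groups, so it is soluble. Hence $\lambda(G/K)\ge k$.

By induction, there is $\varphi_0:F\to G$ such that the permutation group induced by $F$ on the simple factors has length at least $k$. By Lemma 1(a), the same holds on some orbit $\Omega$ of $F$. Fix $S\in\Omega$, let $E$ be its stabiliser in $F$, and let $R$ be the core of $E$. Thus $\lambda(F/R)\ge k$.

By Lemma 1(a) again, there is a least normal subgroup $D$ of $F$ such that

$$R\le D\qquad\text{and}\qquad\lambda(F/D)\le k-1.$$

Then $D>R$. Also $D/R$ is perfect, since $\lambda(F/D'R)=\lambda(F/D)$.

Let $\psi_0:E\to\operatorname{Aut}(S)$ be the conjugation action through $\varphi_0$, and take $\psi:E\to X$ from Lemma 3. As $\psi(R)$ is a nontrivial normal subgroup of $X$, it contains $S$.

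**Step 2. Realise this action in $G$.** We construct $\varphi:F\to G$, agreeing with $\varphi_0$ modulo $N$, through which $E$ acts on $S$ as $\psi$.

The Schreier graph on $\Omega$ has an edge $(T,z)$ from $T$ to $T^{\varphi_0(z)}$ for each $T\in\Omega$ and $z\in\{a,b\}$. Label this edge with the isomorphism $T\to T^{\varphi_0(z)}$ given by conjugation by $\varphi_0(z)$. Elements of $E$ correspond to loops at $S$, and $\psi_0$ is computed by composing the labels along a loop.

For elements $u_{T,z}\in T$ still to be chosen, put

$$\varphi(z)=\Big(\prod_{T\in\Omega}u_{T,z}\Big)\varphi_0(z)\qquad(z=a,b).$$

Passing from $\varphi_0$ to $\varphi$ leaves the graph unchanged. Since distinct simple factors commute, its only effect on the label of $(T,z)$ is to precede it by conjugation by $u_{T,z}$.

Choose a spanning tree, and put $u_{T,z}=1$ on its edges. The group $E$ has a free basis with one loop for each remaining edge, made up of that edge and two paths in the tree. Varying the corresponding $u_{T,z}$ multiplies the action of this basis element on $S$ by an arbitrary inner automorphism. It does not affect the action of the other basis elements. Since $\psi$ agrees with $\psi_0$ modulo $S$, we can therefore match $\psi$ on the whole basis.

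**Step 3. The length has increased.** Put $L=\ker\varphi$, so that $L\le R$ and $\psi(L)=1$. Suppose that $\lambda(F/L)\le k$. Lemma 1(b), applied to $R/L\trianglelefteq F/L$, gives a normal subgroup $B\ge L$ of $F$ such that

$$(B\cap R)/L\ \text{ is soluble}\qquad\text{and}\qquad\lambda(F/BR)\le k-1.$$

The choice of $D$ gives $D\le BR$, and so $ED\le EB$.

If the normal subgroup $\psi(E\cap B)$ of $X$ were nontrivial, it would contain $S$, and then

$$S=[S,S]\le[\psi(E\cap B),\psi(R)]\le\psi(B\cap R).$$

This is impossible, because $\psi(B\cap R)$ is soluble. So $\psi$ factors through $E/(E\cap B)\cong EB/B$. It therefore extends to a homomorphism $EB\to X$, and in particular to $ED$. This contradicts the choice of $\psi$. Hence $\lambda(\varphi(F))>k$. ∎

## 5. Remarks

Nothing in this section is needed for the proof above.

**Doing without (A).** The Thompson–Flavell theorem [Th, Fl] says that every nonsoluble finite group has a nonsoluble two-generator subgroup. This is the case $k=0$. It can also replace (A) in the inductive step, as follows, so that the classification enters only through (B).

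Choose a minimal nonsoluble subgroup $U\le\operatorname{Aut}(S)$ among those with $US=\psi_0(E)S$. Since $E$ is free, some $\psi_1:E\to U$ agrees with $\psi_0$ modulo $S$. Let $\pi:U\to Y$ be a nonsoluble quotient of least order, and put $V=\pi(U\cap S)$. By (B), $Y/V$ is soluble and generated by three elements. So $V$ is nonsoluble, and two of its elements generate a nonsoluble group. By the minimality of $U$, no proper supplement to $V$ in $Y$ contains both of them.

Using this pair in (i), the counts (i)–(iii) hold with $(Y,V,\pi\circ\psi_1)$ in place of $(X,S,\psi_0)$. They give an admissible epimorphism $\theta:E\to Y$ that is nontrivial on $R$ and has no extension $ED\to Y$. By freeness, $\theta=\pi\circ\psi$ for some $\psi:E\to U$ that agrees with $\psi_0$ modulo $S$. Apply Step 2 to this $\psi$. In Step 3, replace $\psi$ by $\theta$, $X$ by $Y$, and $S$ by the last term of the derived series of $Y$. That term is nontrivial and perfect, and it lies in every nontrivial normal subgroup of $Y$, which is all that Step 3 uses.

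**Exact length.** The form of the theorem given in [FLP] follows at once. Suppose $\lambda(G)=k\ge1$, and choose $H\le G$ minimal with $\lambda(H)\ge k$. By the theorem, $H$ is generated by two elements. For a maximal normal subgroup $M$ of $H$, the standard inequality $\lambda(H)\le\lambda(M)+\lambda(H/M)$ gives $\lambda(H)\le(k-1)+1$. So $\lambda(H)=k$.

**Sources of the ingredients.** Lemma 1(a) is known (see [FLP, Section 2]), and Lemma 1(b) is related to the centraliser lemma in [DS]. Passing to the action on the simple factors of the socle is the standard device of [KS]. Step 2 is the free-group case of the nonabelian Shapiro lemma; compare [GK]. Counting generating lifts is a familiar method; see [LMo, HQ]. Cases (ii) and (iii) of Lemma 3 play the roles of the complements and the diagonal-type supplements that arise in such counts.
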